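# Completeness of the Bianchi–Darboux transformation of $L$-isothermic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the iterated Bianchi–Darboux transforms of any one $L$-isothermic surface are dense among all $L$-isothermic surfaces over a rectangle of conformal principal coordinates. The approximation is in the $C^\infty$ topology on compact sets, a finite jet can be matched exactly, and a single value of the spectral parameter suffices. The proof uses a permutability theorem for any number of transforms, with repeated parameters allowed. As a consequence, rational $L$-isothermic surfaces are dense.

## 1. Introduction

A Bäcklund transformation produces new solutions of a soliton equation from a known one, and a permutability theorem makes its iteration explicit. Pseudo-spherical and isothermic surfaces are the classical examples [Bu]. Each step involves only finitely many constants, whereas the general solution depends on arbitrary functions. It is therefore natural to ask how much of the solution space iteration can reach.

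We answer this question for $L$-isothermic surfaces, those admitting curvature line coordinates that are conformal for the third fundamental form. Musso and Nicolodi [MN] constructed the Bianchi–Darboux transforms of such a surface from a linear system and proved that two transforms can be superposed. Their theory has since been embedded in that of Lie applicable surfaces [P], [BHPR], and related to the Moutard equation [BS] and to the Darboux transformation of a complex Schrödinger equation [S], [RS]. For isothermic surfaces in Möbius geometry, two-step transforms with equal parameters are treated in [CLO]. The superposition of two minimal Darboux transforms with distinct parameters is studied in [TY].

The closest density results we know concern jets. Ganzha [G1], [G2] showed that iterated Moutard and Ribaucour transformations realize every finite jet at a point. Each step there depends on arbitrary functions, and no convergence on a neighbourhood is obtained. Jet density of finite-gap solutions is proved for certain integrable systems in [QS], where locally uniform convergence is raised as a further question. For the real Schrödinger operator, Marchenko [M2] studied the closure of the reflectionless potentials under a fixed bound on the spectrum.

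Our main result, Theorem 3, is the following. *If $F$ and $F^*$ are any two $L$-isothermic surfaces over a rectangle, then finitely many Bianchi–Darboux transformations carry $F$ arbitrarily $C^r$-close to $F^*$ on a given compact set, with the same $r$-jet at a given point.* All steps can have one prescribed parameter if the intermediate surfaces are allowed isolated singularities. If the parameters may vary, no such singularities are needed. Thus the construction of [MN] generates, in the limit, every $L$-isothermic surface from any one of them.

Sections 2 and 3 put the known theory in spinor form. In Section 4 we adapt Crum's Wronskian formula [C] to extend the permutability theorem to all orders and multiplicities. Section 5 proves two density lemmas for products of eigenfunctions, in the tradition of Borg [Bo], by the method of transformation operators [M1]. In Section 6 we use Ekeland's principle [E] to control the Gauss map. Section 7 contains the main theorem and its applications to rational and minimal surfaces.

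## 2. $L$-isothermic surfaces and their spinors

We write $z=x+iy$ and $\partial=\partial/\partial z$. A *rectangle* is a product of two intervals; open rectangles may be unbounded.

**Definition.** An *$L$-isothermic surface* on a domain $\Omega\subset\mathbb C$ is a smooth map $F=(f,n):\Omega\to\mathbb R^3\times S^2$ such that $df\cdot n=0$, $f_x\cdot n_y=0$, and the stereographic projection $g$ of $n$ is a locally injective meromorphic function.

Thus $(x,y)$ are conformal principal coordinates. As in [MN], $F$ is a Legendre immersion, and $f$ itself may have singular points.

Let $\Omega$ be simply connected. There is a holomorphic map $\varphi=(\varphi_1,\varphi_2):\Omega\to\mathbb C^2$, unique up to sign, with $g=\varphi_1/\varphi_2$ and $\det(\varphi,\varphi')=1$. We call $\varphi$ the *spinor* of $F$. It satisfies $\varphi''=U\varphi$ for a holomorphic function $U$, the *potential*. Put
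$$L=\partial^2-U,\qquad \nu=|\varphi|^2(n,-1)\in\mathbb R^4_1,\qquad h=|\varphi|^2\,f\cdot n .$$
The components of the null vector $\nu$ are Hermitian forms in $\varphi$, so $L\nu=0$. An oriented sphere $S\in\mathbb R^4_1$, given by its centre and signed radius, is in oriented contact with $F$ at a point exactly when
$$\langle S,\nu\rangle=h,\qquad \langle S,\nu_z\rangle=h_z. \tag{1}$$
The solution of radius zero is $(f,0)$. Hence $f$ is a rational function of the 1-jets of $\nu$ and $h$, and every real function $h$ defines in this way a map $f$ with $df\cdot n=0$.

For $D=\sum a_j\partial^j$ with holomorphic coefficients, put $\bar D=\sum\bar a_j\bar\partial^j$. Barred operators commute with unbarred ones. We have $Lh=|\varphi|^2f_z\cdot n_z$, whose imaginary part is $-\frac12|\varphi|^2f_x\cdot n_y$. So $L$-isothermic surfaces correspond to pairs $(\varphi,h)$ with $h$ in the space
$$\mathcal V_U=\{h\in C^\infty(\Omega,\mathbb R): Lh=\bar Lh\}=\{h: h_{xy}=Vh\},\qquad V=-2\operatorname{Im}U, \tag{2}$$
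and we write $F=(\varphi,h)$. Note that $L$ maps $\mathcal V_U$ to itself, and that $\mathcal V_{U+\mu}=\mathcal V_U$ for real $\mu$.

**Lemma 1.** *For $\mu\in\mathbb R$ and $h\in\mathcal V_U$, the equation $(L-\mu)k=h$ has a unique solution $k\in\mathcal V_U$ with given values of $k$, $k_{z\bar z}\in\mathbb R$ and $k_z\in\mathbb C$ at one point. The kernel of $L-\mu$ in $\mathcal V_U$ is spanned by the functions $|\psi|^2$, with $\psi$ holomorphic and $L\psi=\mu\psi$.*

*Proof.* The equations $k_{zz}=(U+\mu)k+h$ and $k_{\bar z\bar z}=(\bar U+\mu)k+h$ prolong to a first order linear system for $(k,k_z,k_{\bar z},k_{z\bar z})$. Its only integrability condition is that the two expressions for $k_{zz\bar z\bar z}$ agree, that is, $Lh=\bar Lh$. The solution is real by uniqueness. The kernel has dimension four, as does the span of the $|\psi|^2$. ∎

For real $\lambda$, let $\mathcal E_\lambda\subset\mathcal V_U$ consist of the functions annihilated by some power of $L-\lambda$. Let $\psi(z,\mu)$ solve $L\psi=\mu\psi$ with initial data independent of $\mu$, and set
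$$\psi(z,\lambda+\eta)=\sum_j\psi_j(z)\eta^j,\qquad \theta_j=\sum_{i+l=j}\psi_i\bar\psi_l. \tag{3}$$
Then $(L-\lambda)\psi_j=\psi_{j-1}$ and $(L-\lambda)\theta_j=\theta_{j-1}$, where $\psi_{-1}=\theta_{-1}=0$. By Lemma 1 and induction, $\mathcal E_\lambda$ is spanned by the $\theta_j$ as $j$ and the initial data vary.

## 3. The Bianchi–Darboux transformation in spinor terms

Let $\lambda\in\mathbb R\setminus\{0\}$, and let $\psi$ be a nowhere zero holomorphic solution of $L\psi=\lambda\psi$. Put
$$w=\psi'/\psi,\qquad A=\frac{\partial-w}{\sqrt\lambda},\qquad B=\frac{\partial+w}{\sqrt\lambda},\qquad \hat L=\partial^2-(U-2w').$$
Since $w'+w^2=U+\lambda$,
$$BA=L/\lambda-1,\qquad AB=\hat L/\lambda-1,\qquad AL=\hat LA. \tag{4}$$

**Definition.** A pair $\hat F=(\hat\varphi,\hat h)$, with $\hat h$ real, is a *Bianchi–Darboux transform* of $F=(\varphi,h)$ with *parameter* $\lambda$ if, locally and for some such $\psi$,
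$$\hat\varphi=\pm A\varphi,\qquad B\hat h=-\bar Ah. \tag{5}$$

The next statement shows that this is the transformation of [MN].

**Proposition.** *The real solutions $\hat h$ of (5) are the functions $A\bar Ak$, where $k\in\mathcal V_U$ and $(1-L/\lambda)k=h$. Any two differ by $\gamma/|\psi|^2$ with $\gamma\in\mathbb R$. Each $\hat F$ is $L$-isothermic with potential $U-2w'$, and $F$ is a transform of $\hat F$ with the same parameter. The two surfaces envelop a sphere congruence $S$ which has a curved flat framing. If $\hat h$ is replaced by $\hat h+\gamma/|\psi|^2$ with $|\gamma|$ large, then $S$ is a space-like immersion on a given compact set.*

*Proof.* Take $\hat\varphi=A\varphi$. By (4),
$$\varphi'=w\varphi+\sqrt\lambda\,\hat\varphi,\qquad \hat\varphi'=-\sqrt\lambda\,\varphi-w\hat\varphi. \tag{6}$$
Hence $\det(\varphi,\hat\varphi)=1/\sqrt\lambda$, $\det(\hat\varphi,\hat\varphi')=1$ and $\hat L\hat\varphi=0$.

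The function $A\bar Ak$ is real, it solves (5) by (4), and $\hat LA\bar Ak=A\bar ALk$ is real. The difference $u$ of two real solutions satisfies $(|\psi|^2u)_z=0$. If $\chi$ is a second solution of $L\chi=\lambda\chi$, then $A\chi$ is a nonzero multiple of $1/\psi$. So adding multiples of $|\chi|^2$ to $k$ gives all solutions. Replacing $\psi$ by $1/\psi$ exchanges $A$ and $B$. Since $B\hat\varphi=-\varphi$, and the conjugate of (5) is $Ah=-\bar B\hat h$, the relation is symmetric.

We have $\hat\nu=A\bar A\nu$ and $\langle\nu,\hat\nu\rangle=-2/|\lambda|$. Define $S$ by (1) and $\langle S,\hat\nu\rangle=\hat h$. From $B\hat\nu=-\bar A\nu$ we get $\langle S,B\hat\nu\rangle=-\bar Ah=B\hat h$. Therefore $\langle S,\hat\nu_z\rangle=\hat h_z$, and $\hat F$ envelops $S$ too. In particular $dS\perp\nu,\hat\nu$.

The frame $(\varphi,\hat\varphi)$ induces a Laguerre frame with origin $S$ and null directions $\nu,\hat\nu$. By (6), the off-diagonal part of its connection form is a multiple of $dz$, so its wedge with itself vanishes. This is the curved flat condition of [MN, §4]. Finally, adding $\gamma/|\psi|^2$ to $\hat h$ adds $-\gamma|\lambda|\nu/(2|\psi|^2)$ to $S$, and $\nu/|\psi|^2$ is an immersion. ∎

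**Remark.** Conversely, given a transform in the sense of [MN], write the direction of $\hat n$ as $\varphi'-w\varphi$. The curved flat condition makes $w$ holomorphic. The correspondence of curvature lines makes $w'+w^2-U$ real, hence a constant $\lambda$, which is nonzero because $\hat n$ is an immersion. The envelope condition is then (5). As in [MN, Theorem 3], we allow $S$ to be singular unless we say otherwise.

Equations (6) also give the Riccati equation
$$g'\hat g'=\lambda(g-\hat g)^2. \tag{7}$$

## 4. Superposition and permutability of any order

**Definition.** Let $F,\tilde F$ be $L$-isothermic on a domain $R$. A *chain* from $F$ to $\tilde F$ is a sequence $F=F_0,F_1,\dots,F_N=\tilde F$ of $L$-isothermic surfaces on the complement of a closed discrete subset of $R$, each a Bianchi–Darboux transform of the preceding one. The chain is *regular* if this subset is empty.

Let $F=(\varphi,h)$ be defined on a simply connected domain. Let $W$ be a finite-dimensional $L$-invariant space of holomorphic functions on which $L$ has real nonzero eigenvalues. For an invariant subspace $X\subset W$ with eigenvalues $\lambda_1,\dots,\lambda_j$, counted with multiplicity, put
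$$P_X(t)=\prod_i\Big(1-\frac t{\lambda_i}\Big),\qquad D_Xu=\frac{\operatorname{Wr}(X,u)}{\sqrt{\lambda_1\cdots\lambda_j}\,\operatorname{Wr}(X)},$$
where the Wronskians are formed with a basis of $X$. By Lemma 1 there is $k\in\mathcal V_U$ with $P_W(L)k=h$. Define
$$F_X=\big(D_X\varphi,\ D_X\bar D_X\,(P_W/P_X)(L)\,k\big).$$

**Theorem 1 (Permutability).** *Away from the zeros of $\operatorname{Wr}(X)$, the surface $F_X$ is $L$-isothermic with potential $U-2(\log\operatorname{Wr}X)''$, and $F_{\{0\}}=F$. If $X\subset X'$ are invariant and $\dim X'/X=1$, then $F_{X'}$ is a Bianchi–Darboux transform of $F_X$ whose parameter is the eigenvalue of $L$ on $X'/X$. Thus all complete invariant flags of $W$ lead from $F$ to the same surface $F_W$.*

*Conversely, a regular chain with operators $A_1,\dots,A_N$ arises in this way from $W=\ker A_N\cdots A_1$, provided $W$ contains no two-dimensional eigenspace of $L$.*

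*Proof.* Suppose inductively that $D_XL=L_XD_X$, where $L_X$ has the stated potential. Take $u\in X'\setminus X$, and let $\lambda$ be the eigenvalue on $X'/X$. Since $(L-\lambda)u\in X=\ker D_X$, the function $\psi=D_Xu$ solves $L_X\psi=\lambda\psi$. It is a nonzero multiple of $\operatorname{Wr}(X')/\operatorname{Wr}(X)$.

Let $A$ be the operator associated with $\psi$. Comparing kernels and leading coefficients gives $D_{X'}=\pm AD_X$. The function $k'=D_X\bar D_X(P_W/P_{X'})(L)k$ satisfies $(1-L_X/\lambda)k'=h_X$ and $A\bar Ak'=h_{X'}$, where $h_X,h_{X'}$ are the second components of $F_X,F_{X'}$. The Proposition now gives the inductive step. The identities saying that $F_{X'}$ is $L$-isothermic extend by continuity to all points where $\operatorname{Wr}(X')\ne0$.

For the converse, the spaces $X_j=\ker A_j\cdots A_1$ are invariant by (4). Suppose $k_{j-1}$ produces $F_0,\dots,F_{j-1}$, and solve $(1-L/\lambda_j)k_j=k_{j-1}$. Then $k_j$ produces the same surfaces. It also produces a transform of $F_{j-1}$ which differs from $F_j$ by a term $\gamma/|\psi|^2$, where $\psi$ defines $A_j$. Choose $\chi\notin W$ with $L\chi=\lambda_j\chi$. Then $D_{X_j}\chi$ is a nonzero multiple of $1/\psi$, so adding a multiple of $|\chi|^2$ to $k_j$ removes the difference. ∎

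**Remark.** Let $N$ transforms of $F$ with distinct parameters be given by data $(\psi^{(j)},k_j)$ as in the Proposition. Let $W$ be the span of the $\psi^{(j)}$ and put $P_j=P_W/(1-t/\lambda_j)$. Choose constants with $\sum c_jP_j=1$ and set $k=\sum c_jk_j$. Since $P_j(L)k_i=P_i(L)k_j$, we get $P_j(L)k=k_j$. Theorem 1 then completes the given transforms to an $N$-cube without further integration. The case $N=2$ is [MN, Theorem 5].

Repeated parameters allow us to change $h$ while keeping the Gauss map.

**Corollary 1.** *Let $\lambda\ne0$ and $e\in\mathcal E_\lambda$. Then $(\varphi,h)$ is joined to $(\varphi,h+e)$ by a chain all of whose parameters equal $\lambda$. If $e=\gamma|\psi|^2$ with $L\psi=\lambda\psi$ and $\psi$ nowhere zero, there is a regular such chain of length two.*

*Proof.* It suffices to take $e=\gamma\theta_{m-1}$ as in (3). Let $W=\operatorname{span}\{\psi_0,\dots,\psi_{m-1}\}$ and $P_W(L)k=h$. The function $k'=k+\gamma(-\lambda)^m\theta_{2m-1}$ satisfies $P_W(L)k'=h+e$. Each term $\psi_i\bar\psi_l$ of $\theta_{2m-1}$ has $i<m$ or $l<m$, so $D_W\bar D_Wk'=D_W\bar D_Wk$. The two surfaces therefore have a common $m$-fold transform. Follow the first sequence of transforms and return along the second. The last assertion is the case $m=1$. ∎

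## 5. Products of eigenfunctions

Let $K\subset\{\operatorname{Re}z\ge0\}$ be a compact convex polygon with a vertex at $0$. Let $\mathcal A(K)$ be the Banach algebra of continuous functions on $K$ that are holomorphic in the interior.

For $U\in\mathcal A(K)$ we solve $L\psi=\mu\psi$ by Picard iteration along segments from $0$. Then $\psi,\psi',\psi''\in\mathcal A(K)$ depend holomorphically on $U$, on $\mu$, and on $(\alpha,\beta)=(\psi(0),\psi'(0))$. Let $u$ and $v$ be the solutions with initial data $(1,0)$ and $(0,1)$, and write $\mu=\kappa^2$.

The set
$$\mathcal N(U)=\{(\mu,\alpha,\beta)\in(\mathbb R\setminus\{0\})\times\mathbb C^2:\ \psi\text{ has no zero on }K\}$$
is open. It is also nonempty. Indeed, for $\kappa>0$ and initial data $(1,\kappa)$, the function $y=e^{-\kappa z}\psi$ solves
$$y(z)=1+\int_0^z\frac{1-e^{-2\kappa(z-\zeta)}}{2\kappa}\,U(\zeta)y(\zeta)\,d\zeta .$$
The kernel is bounded by $1/\kappa$, so $y\to1$ uniformly as $\kappa\to\infty$.

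### 5.1 An integral representation

We claim that both $u$ and $v'$ have the form
$$\cosh\kappa z+\int_{-1}^1H(z,\sigma)e^{\kappa z\sigma}\,d\sigma. \tag{8}$$
Here $H$ is independent of $\kappa$, even in $\sigma$, and bounded by a constant times $|z|$. As a map into $L^\infty[-1,1]$, it is continuous on $K$ and holomorphic in the interior.

To see this, put $\omega=\kappa z$ and $q(\tau)=z^2U(\tau z)$. For $j\ge1$, the $j$-th Picard term of $u(z)$ or $v'(z)$ is an integral over $0<\tau_1<\dots<\tau_j<1$. The integrand is $q(\tau_1)\cdots q(\tau_j)$ times one factor $\cosh\omega\delta$ and $j$ factors $\omega^{-1}\sinh\omega\delta$, where $\delta$ runs through the $j+1$ gaps of the partition of $[0,1]$.

Each factor is the Laplace transform of an even measure on $[-\delta,\delta]$ of mass at most $1$. For the second kind of factor, this measure has density $\frac12$. The product is thus the transform of an even density on $[-1,1]$ bounded by $\frac12$. So the $j$-th term is the transform of a density which is $j$-linear in $q$ and bounded by $\|q\|^j/j!$. Summation proves the claim.

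If $f_1,f_2$ have the form (8), then multiplying out gives
$$2f_1f_2-1=(1+T)\cosh(2\kappa\,\cdot),\qquad Tf(z)=\int_0^1\tilde H(z,\sigma)f(\sigma z)\,d\sigma, \tag{9}$$
where $\tilde H$ is independent of $\kappa$, has the same regularity as $H$, and satisfies $|\tilde H|\le M|z|$. By induction $|T^jf(z)|\le\|f\|(M|z|)^j/j!$. Hence $1+T$ is invertible.

**Lemma 2.** *The functions $(uv)'(\cdot,\mu)$, $\mu\in\mathbb C$, span a dense subspace of $\mathcal A(K)$.*

*Proof.* We have $(uv)'=2uv'-1$, so (9) applies. The closed span of the functions $\cosh2\kappa z$ contains all even polynomials. Since $K$ lies in a sector of angle less than $\pi$, the map $z\mapsto z^2$ takes $K$ homeomorphically onto a star-shaped compact set, and interior onto interior. By Mergelyan's theorem, even polynomials are dense in $\mathcal A(K)$. Now apply $1+T$. ∎

### 5.2 Solutions of the Moutard equation

Let $K=[0,a]\times[0,b]$, and let $U$ be holomorphic on an open rectangle containing $K$. Denote by $\mathcal V_U(K)$ the real solutions of (2) that are smooth on $K$ up to the boundary.

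**Lemma 3.** *For every $r$, each of the following spaces is $C^r$-dense in $\mathcal V_U(K)$:*

(a) *$\mathcal E_\lambda$, for any real $\lambda$;*

(b) *the real span of the functions $|\psi|^2$ with $(\mu,\alpha,\beta)\in\mathcal N(U)$.*

*Proof.* In (a), replacing $U$ by $U+\lambda$, we may assume $\lambda=0$. We begin with $r=0$.

Let $\Gamma=[0,a]\cup i[0,b]$. For $z\in\Gamma$ and real $\mu$ we have $\overline{\kappa z}=\pm\kappa z$. So on $\Gamma$ the function $\bar u$ also has the form (8), with a kernel continuous in $z$. Writing $e_0f$ for the constant $f(0)$, we obtain from (9)
$$2|u|^2=(1+e_0)(1+T)\cosh(2\kappa\,\cdot)\quad\text{on }\Gamma .$$
Both operators are invertible on $C(\Gamma,\mathbb C)$. Expanding in $\mu$, we see that the functions $\theta_j|_\Gamma$ formed from $u$ are the images of nonzero multiples of $z^{2j}$.

Since $z^2$ maps $\Gamma$ homeomorphically onto $[-b^2,a^2]$, the $z^{2j}$ span a dense subspace by Weierstrass' theorem. The $\theta_j$ are real, so $\mathcal E_0|_\Gamma$ is dense in $C(\Gamma,\mathbb R)$. Every $h\in\mathcal V_U(K)$ satisfies
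$$h(x,y)=h(x,0)+h(0,y)-h(0,0)+\int_0^x\!\!\int_0^yVh ,$$
whence $\|h\|_{C^0(K)}\le M\|h\|_{C^0(\Gamma)}$. This settles $r=0$.

Next we show that, if $k\in\mathcal V_U(K)$ and $k,k_z,k_{z\bar z}$ vanish at $0$, then
$$\|k\|_{C^{r+2}}\le M_r\|Lk\|_{C^r}. \tag{10}$$
We use the equations
$$k_{xy}=Vk,\qquad k_{xx}-k_{yy}=4\big(Lk+(\operatorname{Re}U)k\big).$$
They give a linear system of ordinary differential equations for $(k,k_x,k_y,k_{yy})$ along horizontal lines, and one for $(k,k_x,k_y,k_{xx})$ along vertical lines. In both, the inhomogeneous term is a multiple of $Lk$, and $k_{yy}(0)=-2Lk(0)$. Gronwall's inequality, applied along the bottom side and then upwards, gives (10) for $r=0$. For $r\ge1$, the same two equations express each derivative of $k$ of order $r+2$ through derivatives of $k$ and $Lk$ of order at most $r$. So (10) follows by induction.

Suppose now that $\mathcal E_0$ is $C^r$-dense, and let $h\in\mathcal V_U(K)$. Choose $e_j\in\mathcal E_0$ converging to $Lh$ in $C^r$. By Lemma 1, solve $Lk_j=e_j$ with the same initial data at $0$ as $h$. Then $k_j\in\mathcal E_0$, and $k_j\to h$ in $C^{r+2}$ by (10). This proves (a).

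For (b), let $\ell$ be a continuous linear functional on $C^r(K)$ that annihilates the given functions. Since $\ell(|\psi|^2)$ is real analytic in $(\mu,\alpha,\beta)\in\mathbb R\times\mathbb C^2$, it vanishes identically. So $\ell$ annihilates all $\theta_j$, and by (a) it annihilates $\mathcal V_U(K)$. The Hahn–Banach theorem concludes the proof. ∎

## 6. Controllability: approximation of the Gauss map

We consider chains of either of two kinds:

(A) all parameters equal a number $\lambda\ne0$ prescribed in advance;

(B) the chain is regular.

**Theorem 2.** *Let $F$ be $L$-isothermic on a convex domain $\Omega$, and let $\varphi^*$ be any spinor on $\Omega$. Let $K\subset\Omega$ be compact, $p\in K$, $r\ge0$ and $\varepsilon>0$. For each of the kinds (A) and (B) there is a chain of that kind, on a convex neighbourhood of $K$, from $F$ to a surface whose spinor is $\varepsilon$-close to $\varphi^*$ on $K$ and has the same $r$-jet at $p$.*

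*Proof.* Enlarging $K$ and translating, we may assume that $K$ is a polygon as in Section 5 with $p$ in its interior. A spinor is determined by its *state*
$$\xi=(U,\Phi)\in\mathcal M=\mathcal A(K)\times SL(2,\mathbb C),$$
where $\Phi$ has columns $\varphi(0),\varphi'(0)$, and it depends continuously on $\xi$. Let $\xi^*$ be the state of $\varphi^*$. Let $\mathcal O\subset\mathcal M$ be the set of states reached from $F$ by chains of the chosen kind on convex neighbourhoods of $K$.

*Step 1: chains close to the identity.* Fix a real $\lambda\ne0$, an integer $m\ge1$ and $(\alpha,\beta)\ne0$. Let $\psi(z,\mu)$ have initial data $(\alpha,\beta)$. Let $\chi(z,\mu)$ be a second solution, with initial data independent of $\mu$ and $\psi\chi'-\psi'\chi=1$. Expand both in $\eta=\mu-\lambda$ as in (3). For $t\in\mathbb C$, the space
$$W_t=\operatorname{span}\{\psi_j,\ \chi_j+t\psi_{m+j}\ :\ 0\le j<m\}$$
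is $L$-invariant, with $\lambda$ as its only eigenvalue.

Suppose first that $U$ is holomorphic near $K$. The monic operator of order $2m$ with kernel $W_t$ can be written
$$Q=(L-\lambda)^m+\sum_{j<m}(a_j\partial+b_j)(L-\lambda)^j .$$
Put $a(\eta)=\sum a_j\eta^j$ and $b(\eta)=\sum b_j\eta^j$, and let $[\eta^j]$ denote a Taylor coefficient. The condition $QW_t=0$ is the linear system
$$\begin{aligned}
&[\eta^j](a\psi'+b\psi)=0,\\
&[\eta^j](a\chi'+b\chi)+t\psi_j+t[\eta^{m+j}](a\psi'+b\psi)=0,
\end{aligned}\qquad 0\le j<m. \tag{11}$$
Its determinant $\Delta$ equals $\pm\operatorname{Wr}(W_t)$, because the operators $(L-\lambda)^j$ and $\partial(L-\lambda)^j$, $j<m$, are monic of orders $0,\dots,2m-1$. At $t=0$ the system is block triangular, with $\Delta=\pm1$ and $a=b=0$. Since $a_{m-1}=-\Delta'/\Delta$, the potential and spinor of $F_{W_t}$ are
$$\tilde U=U+2a_{m-1}',\qquad \tilde\varphi=\varphi+(-\lambda)^{-m}\big(a(-\lambda)\varphi'+b(-\lambda)\varphi\big). \tag{12}$$

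Now let $U\in\mathcal A(K)$ be arbitrary. The coefficients of (11) and their $z$-derivatives lie in $\mathcal A(K)$ and depend holomorphically on $(t,U)$. So (11) and (12) define a holomorphic map $(t,\xi)\mapsto G_t\xi$ on the open set where $\Delta$ has no zero on $K$, and $G_0$ is the identity. The condition $\det\tilde\Phi=1$ persists because polynomial potentials are dense. We call $G$ a *move*.

In case (A), a move is *admissible* if $\lambda$ is the prescribed number. In case (B), it is admissible at $\xi$ if $m=1$ and $(\lambda,\alpha,\beta)\in\mathcal N(U)$. Admissibility is an open condition on $\xi$. By Theorem 1, $G_t\xi\in\mathcal O$ whenever $\xi\in\mathcal O$ and $G_t$ is defined and admissible at $\xi$. In case (B) we use here the flag $\mathbb C\psi_0\subset W_t$, whose Wronskians have no zeros near $K$. By continuity, the same invariance holds for the closure $\overline{\mathcal O}$.

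*Step 2: the velocities of admissible moves span a dense subspace.* Differentiating (11) at $t=0$ gives $\dot a\equiv-\psi^2$ and $\dot b\equiv\psi\psi'$ modulo $\eta^m$. For any series $f=\sum f_j\eta^j$,
$$(-\lambda)^{-m}\sum_{j<m}f_j(-\lambda)^j=-[\eta^{m-1}](f/\mu).$$
So (12) yields
$$\dot U=-2[\eta^{m-1}](\psi^2)',\qquad \dot\varphi=[\eta^{m-1}]\frac{\psi^2\varphi'-\psi\psi'\varphi}{\mu}.$$
We have $(\psi^2\varphi'-\psi\psi'\varphi)'=\psi\psi'\varphi'-\psi'^2\varphi-\mu\psi^2\varphi$. The velocity of the move at $\xi$ is therefore $[\eta^{m-1}]Y(\mu)$, where
$$Y(\mu)=\Big(-2(\psi^2)',\ \Phi\big(\mu^{-1}Z-\alpha^2E\big)\Big),\qquad
Z=\begin{pmatrix}-\alpha\beta&-\beta^2\\ \alpha^2&\alpha\beta\end{pmatrix},\quad E=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$

Let $\ell=(\ell_1,\ell_2)$ be a continuous complex linear functional on $T_\xi\mathcal M$ which annihilates all admissible velocities. The function $\ell(Y(\mu))$ is holomorphic in $(\mu,\alpha,\beta)\in(\mathbb C\setminus\{0\})\times\mathbb C^2$. In case (A) its Taylor series at $\mu=\lambda$ vanishes for all $(\alpha,\beta)$. In case (B) it vanishes on $\mathcal N(U)$. In both cases it vanishes identically.

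Its residue at $\mu=0$ is $\ell_2(\Phi Z)$, and the matrices $Z$ span $\mathfrak{sl}(2,\mathbb C)$. Hence $\ell_2=0$. Since $\psi=\alpha u+\beta v$, the coefficient of $\alpha\beta$ now gives $\ell_1((uv)')=0$ for all $\mu$. By Lemma 2, $\ell_1=0$. So the complex span of the admissible velocities is dense in $T_\xi\mathcal M$.

*Step 3: $\xi^*\in\overline{\mathcal O}$.* Give $\mathcal M$ the complete metric $d$ which is the sum of the norm distance on $\mathcal A(K)$ and a left-invariant Riemannian distance on $SL(2,\mathbb C)$. Put $\rho=d(\cdot,\xi^*)$.

Ekeland's principle [E] states that, for a continuous function $\rho\ge0$ on a nonempty complete metric space and any $c>0$, there is a point $\xi$ with $\rho(\xi')\ge\rho(\xi)-c\,d(\xi,\xi')$ for all $\xi'$. We apply it to $\overline{\mathcal O}$ with $c=\frac12$.

Suppose $\xi\ne\xi^*$. A straight segment and a minimizing geodesic give a smooth unit speed path from $\xi$ to $\xi^*$, along which $\rho$ decreases at unit rate. Let $Y_0$ be its initial velocity. By Step 2 there are admissible moves $G^1,\dots,G^s$, with velocities $Y_1,\dots,Y_s$, and complex numbers $c_i$ such that $\|\sum c_iY_i-Y_0\|<\frac14$. For small $t>0$, the point
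$$\xi_t=G^1_{c_1t}\circ\dots\circ G^s_{c_st}\,\xi$$
lies in $\overline{\mathcal O}$, and this curve has initial velocity $\sum c_iY_i$. Hence
$$\rho(\xi_t)\le\rho(\xi)-\tfrac34t+o(t),\qquad d(\xi,\xi_t)\le\tfrac54t+o(t).$$
As $\frac34>\frac58$, this contradicts the choice of $\xi$. Thus $\xi^*=\xi\in\overline{\mathcal O}$.

*Step 4: interpolation.* The map
$$\pi(\xi)=\big((\varphi(p),\varphi'(p)),\,U(p),\dots,U^{(r)}(p)\big)$$
is a holomorphic submersion of $\mathcal M$ onto $SL(2,\mathbb C)\times\mathbb C^{r+1}$, and it determines the $r$-jet of $\varphi$ at $p$. By Step 2 there are moves $G^1,\dots,G^{r+4}$, admissible at $\xi^*$, whose velocities project to a basis of the tangent space at $\pi(\xi^*)$. By the implicit function theorem, for $\xi$ near $\xi^*$ there are numbers $t_i(\xi)$, tending to $0$ as $\xi\to\xi^*$, with
$$\pi\big(G^1_{t_1}\circ\dots\circ G^{r+4}_{t_{r+4}}\,\xi\big)=\pi(\xi^*).$$
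By Step 3 we may take $\xi\in\mathcal O$ arbitrarily close to $\xi^*$. The corrected state then lies in $\mathcal O$ and has the required properties. ∎

## 7. Completeness

We can now prove the main result.

**Theorem 3 (Completeness).** *Let $F$ and $F^*$ be $L$-isothermic surfaces on an open rectangle $\Omega$. Let $K\subset\Omega$ be compact, $p\in K$, $r\ge0$ and $\varepsilon>0$. There is a chain of Bianchi–Darboux transformations, on an open rectangle containing $K$, from $F$ to a surface $\tilde F$ such that*
$$\|\tilde F-F^*\|_{C^r(K)}<\varepsilon,\qquad j^r_p\tilde F=j^r_pF^*.$$
*The chain can be chosen to have either one of the following properties:*

(A) *all its parameters equal any prescribed $\lambda\ne0$;*

(B) *it is regular, and all its sphere congruences are space-like immersions.*

*Proof.* We may assume that $K$ is a compact rectangle with $p$ in its interior. Write $F^*=(\varphi^*,h^*)$. By (1), it suffices to approximate $\varphi^*$ and $h^*$ in $C^{r+1}(K)$ and to match their $(r+1)$-jets at $p$.

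Apply Theorem 2 to a larger compact rectangle, and use the Cauchy estimates. We obtain a chain from $F$ to a surface $(\tilde\varphi,h_1)$ near $K$. Its spinor $\tilde\varphi$ and potential $\tilde U$ are as close as we wish to $\varphi^*$ and $U^*$ in $C^{r+1}(K)$, and have the same $(r+1)$-jets at $p$. In case (B) we choose the solutions of (5) anew, one step at a time, so that each congruence is immersed on $K$. The Proposition allows this, and the spinors are unaffected. We have no estimate for $h_1$ and need none.

Let $h_2\in\mathcal V_{\tilde U}(K)$ solve the Goursat problem with $h_2=h^*$ on the horizontal and vertical segments through $p$. The solution of this linear Volterra problem depends continuously on the coefficient, so $h_2$ is as close as we wish to $h^*$ in $C^{r+1}(K)$. The pure derivatives of $h_2$ and $h^*$ agree at $p$. The mixed ones are then determined by (2) and the jet of the potential. So $h_2$ and $h^*$ have the same $(r+1)$-jet at $p$.

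Now fix $\tilde U$, and apply Lemma 3 to $h_2-h_1\in\mathcal V_{\tilde U}(K)$. We use part (a) in case (A) and part (b) in case (B). This gives a function $e$ in the corresponding space with $h_1+e$ arbitrarily close to $h_2$ in $C^{r+1}(K)$. A dense subspace has the same image as the whole space under the jet map at $p$, which is continuous and of finite rank. A small correction of $e$, taken from a fixed finite-dimensional subspace, therefore makes the $(r+1)$-jets of $h_1+e$ and $h_2$ equal at $p$.

By Corollary 1, after shrinking the neighbourhood of $K$, the chain can be continued from $(\tilde\varphi,h_1)$ to $\tilde F=(\tilde\varphi,h_1+e)$. In case (B) the continuation consists of regular chains of length two, each adding a term $\gamma|\psi|^2$. Since $\bar A|\psi|^2=0$, any solution of (5) can serve as the middle surface. Taking its constant of integration large makes both adjacent congruences immersed on $K$, and hence near $K$. ∎

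If $f^*$ is an immersion and $r\ge1$, then $\tilde f$ is an immersion on $K$ for small $\varepsilon$. The initial surface $F$ may be a round sphere, or even a point.

### 7.1 Rational surfaces and minimal surfaces

**Corollary 2.** *Every $L$-isothermic surface on an open rectangle is a $C^\infty$ limit, on compact subsets, of $L$-isothermic surfaces whose position $f$ and unit normal $n$ are rational functions of the conformal principal coordinates $(x,y)$. A finite jet at one point can be kept fixed.*

*Proof.* Let $(\varphi^*,h^*)$ have potential $U^*$. Choose a spinor $\varphi^\dagger$ with potential $U^*-1$. Then $(\varphi^\dagger,h^*)$ is also $L$-isothermic. Approximate it as in Theorem 3(A) with $\lambda=1$, starting from a surface with $U=-1$ and $h=0$. Since zero solves (5) when $h=0$, we may take $h_1=0$ in that proof. The result is $(\tilde\varphi,e)$ with $e\in\mathcal E_1$.

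For each operator $L$ along the chain, let $\mathcal Z$ be the space of holomorphic germs at a nonsingular point that are annihilated by a power of $L-1$. Initially $L-1=\partial^2$, so $\mathcal Z=\mathbb C[z]$. Suppose $\mathcal Z$ consists of rational functions. The next operator $A$ has rational coefficients, because $\psi\in\mathcal Z$. Moreover $\hat{\mathcal Z}\subset A\mathcal Z$: if $Ay\in\hat{\mathcal Z}$, then $(L-1)^my\in\ker A=\mathbb C\psi$ for some $m$, so $y\in\mathcal Z$. Hence all these spaces consist of rational functions. This is the Adler–Moser recursion [AM].

By (3), $e$ is rational in $(x,y)$. Let $\varphi^\flat$ be the spinor with potential $\tilde U+1$ and the same initial data at $p$ as $\varphi^*$. Its components solve $\tilde Ly=y$, so they are rational. The surface $(\varphi^\flat,e)$ is $L$-isothermic, approximates $(\varphi^*,h^*)$, and has the prescribed jet. It is rational by (1). ∎

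A minimal surface with Hopf differential $dz^2/2$ is given, up to translation, by
$$\tfrac12\operatorname{Re}\int\big(\varphi_2^2-\varphi_1^2,\ i(\varphi_1^2+\varphi_2^2),\ 2\varphi_1\varphi_2\big)\,dz .$$
By [MRT] and [HH], two such surfaces form a Darboux pair in the sense of Möbius geometry, after a translation, exactly when their Gauss maps satisfy (7) for a real $\lambda\neq 0$. Theorem 2, in case (B), thus gives the following.

**Corollary 3.** *Let $f$ and $f^*$ be minimal immersions of a convex domain with Hopf differential $dz^2/2$. On each compact subset, $f^*$ is a $C^\infty$ limit of translates of iterated minimal Darboux transforms of $f$, with all intermediate surfaces immersed there.*

**Remark.** Some hypothesis on the domain is necessary. On the cylinder $\mathbb C/2\pi i\mathbb Z$, the operators $A$ of a chain are single-valued. By (4) they preserve the trace of the monodromy of $L-\mu$ for all but finitely many $\mu$, and hence for all $\mu$. This trace depends continuously on $U$. The round spheres with $g=e^z$ and $g=e^{2z}$ have $U=\frac14$ and $U=1$, and their traces $2\cos(2\pi\sqrt{\mu+U})$ differ. So neither is a limit of transforms of the other on the cylinder. We do not know whether Theorem 3 holds on every simply connected plane domain, and we have not treated zeros of the polarization.
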